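\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}

\title{Braiding Open Books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any two open book decompositions of a closed oriented three-manifold can be isotoped so that the binding of each is a closed braid in the other. One of the two braids may be prescribed up to Markov stabilization. In particular, every fibered link in $S^3$ is the binding of a braided open book, which answers a question going back to Montesinos and Morton. The proof cuts one open book along its own pages, equipped with the foliations induced by the other, and glues the pieces back together after moving the binding along forests of separatrices.
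\end{abstract}

\maketitle

\section{Introduction}

Two open books on the same manifold can be used to describe each other. By Alexander's theorem, the binding of the first can be isotoped to a closed braid in the second. The roles can also be reversed, but the second isotopy will usually ruin what the first achieved. The goal of this paper is to achieve both at once. We call two open books \emph{exchangeable} if the binding of each is positively transverse to the pages of the other.

In $S^3$, with one binding the unknot, this condition has appeared in several forms. Morton studied exchangeable braids \cite{Mo}, Rudolph introduced mutually braided open books \cite{Ru}, and Rampichini related the two notions, calling the condition above \emph{generalised exchangeability} \cite{Ra,MR}. Montesinos and Morton approached fibered links through branched covers of closed braids \cite{MM}. Bode showed that generalised exchangeability, Rudolph's condition, a branched covering condition inspired by \cite{MM}, and a condition on loops of polynomials are all equivalent \cite{Bo}. An open book satisfying them is called \emph{braided}.

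Whether every open book in $S^3$ is braided is a question that originates with Montesinos and Morton; see \cite{Bo,BH}. The answer was known to be positive for closures of homogeneous braids and for links of braid index at most three \cite{Bo}. To our knowledge, the most general earlier result is due to Bode and Hsueh, who treat canonically fibered links, together with certain connected sums and cables \cite{BH}.

The following example shows what we are aiming for.

\begin{example}
In $S^3\subset\C^2$, consider the open books defined by $\arg(z^p-w^q)$ and $\arg w$. The circle action $(z,w)\mapsto(e^{iqt}z,e^{ipt}w)$ preserves both bindings and increases both functions, so the torus link is exchangeable with its usual axis. This depends on the axis and not only on the link: Morton found closed braids which represent the unknot but are not exchangeable with their axes \cite{Mo}.
\end{example}

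We prove that Markov stabilization removes every obstruction, in any manifold.

\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro}
Any two open books on a closed, connected, oriented $3$-manifold can be isotoped to be exchangeable. If the first binding is given as a closed braid in the second open book, then finitely many Markov stabilizations of this braid suffice.
\end{theorem}

Our approach comes from the foliated open books of Licata and V\'ertesi \cite{LV}. They cut an open book along a surface carrying an open book foliation, and use that foliation and its separatrices to govern how the pieces may be changed and reassembled. We apply this idea to a whole circle of cutting surfaces, namely the pages of the other open book. The pieces are thin slabs, and the data recorded on the two faces of a slab is a pair of forests of separatrices. We use the idea of \cite{LV} rather than its theorems, and no contact geometry is needed.

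For a single surface, our basic move is well known. Birman and Finkelstein remove the negative elliptic points of a Seifert surface by stabilizing along separatrices \cite{BF}, and Ito and Kawamuro do the same in arbitrary open books \cite{IK}. There are two difficulties in doing this for all pages at once. First, the separatrices must be changed as the page varies; our treatment is modeled on Cerf's elimination of local minima from a path of functions \cite{Ce}. Second, the usual removal of circle leaves does not readily apply to a family of disjoint surfaces. We keep the circles, and arrange instead that none of them surrounds an elliptic point.

\subsection{Applications and results}
A braid is \emph{P-fibered} if it is traced by the roots of a loop $g_t$ of monic complex polynomials with simple roots for which $(u,t)\mapsto\arg g_t(u)$ has no critical points. Bode's equivalence states in particular that a fibered link in $S^3$ is exchangeable with an unknot if and only if it is the closure of a P-fibered braid, if and only if its open book is totally braided in the sense of Rudolph \cite{Bo}. Taking the second open book in Theorem~\ref{thm:intro} to have disc pages gives the following.

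\begin{corollary}\label{cor:s3}
Every open book in $S^3$ is braided. In particular, a link in $S^3$ is fibered if and only if it is the closure of a P-fibered braid.
\end{corollary}

The closure of the square of a P-fibered braid is the link of an isolated singularity of a polynomial map $\R^4\to\R^2$ \cite{Bo2}. Thus every fibered link is the closure of a braid whose square closes to a real algebraic link. We do not prove the conjecture of Benedetti and Shiota that the fibered link itself is real algebraic.

\subsection{Organization of the paper}
Section~\ref{sec:fol} recalls open book foliations and introduces the move we apply to the binding. Section~\ref{sec:circles} controls circle leaves and sets up a local model for the birth of elliptic points; only Proposition~\ref{prop:position} is used later. Section~\ref{sec:glue} describes the cutting and gluing. Section~\ref{sec:families} follows the forests as the page varies, and Section~\ref{sec:proof} completes the proof.

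\section{Foliations on the pages}\label{sec:fol}

Throughout, $M$ is closed, connected and oriented, and $(A,\alpha)$ and $(B,\beta)$ are open books on $M$. Here $A$ and $B$ are the bindings, and $\alpha$ and $\beta$ are the fibrations of their complements over $S^1=\R/2\pi\Z$. We write $S_\theta$ and $\Sigma_\varphi$ for the closed pages of $\alpha$ and $\beta$.

We assume that $A$ is a closed braid in $(B,\beta)$. After an isotopy of $\alpha$, there is a tubular neighborhood $\nu(A)$, disjoint from $B$, in which $\alpha$ is the angular coordinate and $\beta$ is constant on each meridian disc. To \emph{reposition} $(B,\beta)$ is to replace it by its image under an ambient isotopy supported outside $\nu(A)$. This does not change the braid type of $A$.

\subsection{Open book foliations}
Call $\theta$ \emph{regular} if it is a regular value of $\alpha|_B$. In this case $S_\theta$ meets $B$ transversely in a finite set $P=P_+\sqcup P_-$ of \emph{elliptic points}, split according to the sign of intersection. The \emph{leaves} are the components of the level sets of $\beta$ on $S_\theta\setminus B$. Exactly one leaf of each level ends at each elliptic point.

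We orient the leaves to flow out of $P_+$, into $P_-$, and out across $\partial S_\theta=A$. If the leaves exit a subsurface transversely along a boundary curve, then that curve, with the boundary orientation, is positively transverse to the pages of $\beta$. A \emph{cycle} is a simple closed curve contained in a leaf; it may pass through singular points.

Call a regular $\theta$ \emph{generic} if $\beta|_{S_\theta}$ is Morse with distinct critical values. The leaf through a saddle then has one of three types:
\begin{itemize}
\item[-] a \emph{cross}, with two incoming and two outgoing rays;
\item[-] a loop, together with one incoming and one outgoing ray;
\item[-] a figure eight.
\end{itemize}

\begin{definition}
For generic $\theta$, let $G_\theta$ be the graph whose vertices are the points of $P_-$ together with one further vertex representing all of $A$. It has one edge for each cross, formed by the saddle and its two outgoing rays.
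\end{definition}

Saddles of both signs contribute to $G_\theta$, in contrast to the graph $G_{--}$ used in \cite{LV}.

\begin{lemma}\label{lem:connected}
Suppose that $\theta$ is generic and that every cycle in $S_\theta$ bounds a disc in $S_\theta$ disjoint from $B$. Then $G_\theta$ is connected.
\end{lemma}

\begin{proof}
Closed leaves and figure eights are surrounded by closed leaves. Each of them therefore lies in the disc bounded by the loop of a saddle of the second type. The rays of such a saddle lie outside the disc, because they end at elliptic points or on $A$.

Collapse each maximal disc of this kind to a point. The surface is unchanged up to homeomorphism, and the only remaining saddles are crosses. Every point off $G_\theta\cup\partial S_\theta$ now lies on a trajectory issuing from $P_+$. Hence the complement of $G_\theta\cup\partial S_\theta$ is a disjoint union of open discs, one for each point of $P_+$. Removing these discs from the connected surface $S_\theta$ leaves a connected set.
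\end{proof}

\subsection{Pushing across forests}
A \emph{forest} in $S_\theta$ is a disjoint union $F$ of embedded trees which misses $P_+$, such that each tree meets $\partial S_\theta$ in a single endpoint, its \emph{root}, and the remaining vertices of $F$ are exactly the points of $P_-$. A spanning tree of $G_\theta$ determines a forest, which we call a \emph{forest of separatrices}. Two such forests differ by an \emph{exchange} if they have the form
\[
F^-=F_0\cup e^-\cup T,\qquad F^+=F_0\cup e^+\cup T,
\]
where $F_0$ is the common part connected to $A$, $T$ is a tree, and $e^\pm$ are distinct edges joining $T$ to $F_0\cup A$. Any two spanning trees of a graph are related by a sequence of exchanges.

The leaves flow into a small disc around each point of $P_-$, and into a suitable thin band around each edge of $G_\theta$. A forest of separatrices therefore has arbitrarily thin neighborhoods $N(F)\subset S_\theta$ which the leaves enter transversely. Each component of $N(F)$ is a disc meeting $A$ in a short \emph{root interval}.

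\begin{definition}
A \emph{station} is a generic level $\theta$ together with a pair $(F^-,F^+)$ of forests of separatrices which are equal or differ by an exchange.
\end{definition}

At a station we isotope $A$ as follows. If $F^-=F^+=F$, push $A$ across $N(F)$. In the case of an exchange, first push $A$ across $N(F_0)$. Let $D^\pm$ be the disc obtained as the closure of $N(F^\pm)\setminus N(F_0)$. The two discs are attached to the new curve along disjoint intervals, and they overlap near $T$. Separate them by tilting $D^\pm$ to the level $\theta\pm\varepsilon$, for small $\varepsilon>0$, and push across both.

\begin{lemma}\label{lem:push}
Given finitely many stations at distinct levels, with no root shared by two stations, let $A'$ be the result of pushing $A$ at all of them. Then $A'$ is a closed braid in $(B,\beta)$, obtained from $A$ by Markov stabilizations.
\end{lemma}

\begin{proof}
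Choose the neighborhoods so thin that the root intervals of different stations are disjoint. The frontier of $N(F)$, oriented as part of the boundary of $S_\theta\setminus N(F)$, is positively transverse to the pages of $\beta$. At an exchange the same is true of the immersed curve obtained before tilting, and transversality survives a small tilt.

The push may be performed one edge at a time, starting from the roots. Each step pushes the current braid across $B$ along an arc in a page of $\beta$. This is the usual Markov stabilization along a separatrix \cite{BF,IK}.
\end{proof}

\section{Circle leaves and local models}\label{sec:circles}

This section puts the two open books in the following relative position.

\begin{proposition}\label{prop:position}
After repositioning, $\alpha|_B$ is Morse with distinct critical values, and the following hold.
\begin{enumerate}
\item\label{it:cycles} For regular $\theta$, every cycle in $S_\theta$ bounds a disc in $S_\theta$ disjoint from $B$.
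\item\label{it:box} Each critical point $m$ of $\alpha|_B$ lies in the interior of a rectangle $E\subset S_{\alpha(m)}$ which meets $B$ only at $m$. Two sides of $E$ lie in leaves. The leaves enter transversely through a third side and exit through the fourth, and $\beta$ maps each of these two sides diffeomorphically onto the same interval $I$. The critical points of $\beta|_{S_{\alpha(m)}}$ outside the interior of $E$ are nondegenerate, and their values are distinct and lie outside $I$.
\item\label{it:generic} Generic levels are dense. At a regular level which is not generic, either there is one birth--death point and the critical values are distinct, or $\beta|_{S_\theta}$ is Morse and exactly two critical values cross, transversely in $\theta$.
\end{enumerate}
\end{proposition}

\subsection{Cutting the pages of $\beta$ into discs}
Let $Y$ be a vector field on $M\setminus B$ with $d\beta(Y)=1$ which preserves $A$ and $\nu(A)$ and is the angular field near $B$. We carry $Y$ along when repositioning. Say that the position is \emph{cut} if every page $\Sigma_\varphi$ is cut into discs by disjoint proper arcs which miss $A$ and are nonsingular components of level sets of $\alpha$.

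\begin{lemma}\label{lem:cut}
After repositioning, there are finitely many disjoint discs $C_k\subset M\setminus\nu(A)$ with the following properties. Each $C_k$ is swept out by a proper arc in a page of $\beta$ under the flow of $Y$, and lies in a page of $\alpha$. For every $\varphi$, the arcs $C_k\cap\Sigma_\varphi$ for which $\varphi$ is interior to the range of $\beta|_{C_k}$ cut $\Sigma_\varphi$ into discs. In particular, the position is cut.
\end{lemma}

\begin{proof}
Consider systems of disjoint proper arcs in $\Sigma_0\setminus\nu(A)$ which cut $\Sigma_0$ into a disc. Any two are related by arc slides \cite{HKM}, isotopies, and moves across components of $\Sigma_0\cap\nu(A)$. They are therefore joined by a sequence in which consecutive systems are disjoint.

Choose such a sequence from one system to its image under the return map of $Y$. Cover $S^1$ by a corresponding cyclic sequence of intervals, with only consecutive intervals meeting, and let each system flow over its interval. This gives disjoint discs $C_k$ with the stated cutting property. Finally, finitely many disjoint discs in $M\setminus\nu(A)$ can be moved into pages of $\alpha$ by an ambient isotopy.
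\end{proof}

If $\Sigma_0$ is a disc, no $C_k$ are needed. In general we put $Z=\nu(A)\cup\bigcup C_k$, and perturb away from $Z$ so that $\alpha|_B$ is Morse.

\subsection{Exits}
\begin{definition}
An \emph{exit} from a local maximum $m$ of $\alpha|_B$ is a piecewise smooth path in $\Sigma_\varphi\setminus A$, for a single $\varphi$, which starts at $m$, satisfies $d\alpha>0$, and either ends on $B$ or ends by running once around a closed loop. An exit from a local minimum is defined in the same way with $d\alpha<0$.
\end{definition}

\begin{lemma}\label{lem:trivial}
Suppose that the position is cut and that every critical point of $\alpha|_B$ has an exit. Then Item~(\ref{it:cycles}) of Proposition~\ref{prop:position} holds.
\end{lemma}

\begin{proof}
Let $c\subset S_\theta\cap\Sigma_\varphi$ be a cycle. It misses the level arcs which cut $\Sigma_\varphi$ into discs, so it bounds a disc $D'$ in the interior of $\Sigma_\varphi$. The degree of $\alpha$ on $c$ is zero, and $A$ meets $D'$ only positively, so $D'$ misses $A$. Since $S_\theta$ is $\pi_1$-injective in $M\setminus A$, the curve $c$ also bounds a disc $D''\subset S_\theta$.

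Suppose that $b\in B\cap D''$. Starting from $b$, follow $B$ in the direction of increasing $\alpha$. On reaching a local maximum, take its exit. If the exit returns to $B$, continue in the same way; otherwise run around its loop forever. There are finitely many exits, so $\alpha$ increases without bound. Do the same with $\alpha$ decreasing.

Lift the resulting path to the infinite cyclic cover $\operatorname{int}(S_\theta)\times\R$ of $M\setminus A$. It becomes a proper line $\ell$, strictly monotone in the $\R$ coordinate. Lift $D'$ and $D''$ to discs $\widetilde D'$ and $\widetilde D''$ with common boundary $\widetilde c$, so that $\ell$ passes through the lift of $b$ in $\widetilde D''$.

The line $\ell$ crosses $\widetilde D''$ once, and we claim that it misses $\widetilde D'$. Indeed, $B$ misses $D'$. An exit starts on $B$ and stays in one page, so it can reach $\widetilde D'$ only by crossing $\widetilde c$. But $\ell$ meets the level of $\widetilde c$ only at the lift of $b$. Thus the $2$-cycle $\widetilde D'\cup\widetilde D''$ has odd intersection number with $\ell$. This is impossible, since $H_2(\operatorname{int}(S_\theta)\times\R)=0$.
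\end{proof}

\begin{lemma}\label{lem:exits}
After a repositioning supported outside $Z$, the function $\alpha|_B$ is Morse and each of its critical points has an exit.
\end{lemma}

\begin{proof}
\emph{Step 1: choosing pages.}
At a critical point of $\alpha$ restricted to a page of $\beta$, we have $d\alpha(Y)\neq0$, because $\alpha$ is a submersion. Such points stay away from $Z$. In polar coordinates $(z,\rho,\vartheta)$ about $B$, the functions $\partial_z\alpha$, $\partial_\rho\alpha$ and $\rho^{-1}\partial_\vartheta\alpha$ extend continuously to $\rho=0$ and have no common zero. By compactness there is therefore $\delta>0$ such that, for time $\delta$ in either direction, the flow line of $Y$ through any such critical point misses $Z$ and satisfies $d\alpha(Y)\ne0$.

Choose cyclically ordered pages $\Sigma^1,\dots,\Sigma^n$, with gaps smaller than $\delta$ and than $\pi$, on which $\alpha$ is Morse and has no critical points on $B$. Take the gaps so small that each \emph{sector} between consecutive pages meets at most two consecutive systems of discs $C_k$.

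For each interior local maximum $q$ of $\alpha|_{\Sigma^j}$, let $\gamma_q$ be the flow segment from $q$ to an adjacent chosen page, in the direction of increasing $\alpha$. For a local minimum, use the direction of decreasing $\alpha$. After a small perturbation of $Y$, these segments are disjoint and their far ends are regular points of $\alpha$ on their pages.

\emph{Step 2: moving the binding to the ends of the segments.}
Project a sector to a page along $Y$. The discs $C_k$ project to disjoint proper arcs, so each region of their complement meets the boundary. We may therefore join the boundary to the projections of the segments $\gamma_q$ in this sector by disjoint arcs which miss the projection of $Z$. Double each of these arcs to a hairpin, and lift one half of the hairpin to each face of the sector. This joins both ends of every $\gamma_q$ to $B$ by arcs in the chosen pages, which we call \emph{cores}.

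Each $\Sigma^j$ now contains two families of cores, one from each adjacent sector. Make them disjoint by sliding one family off the free ends of the other. This isotopy fixes $Z$ and the endpoints of the moving family, and it extends over a thin collar in that family's sector. Hence the following property persists:
\begin{itemize}
\item[$(*)$] in each sector, the arcs formed by a segment $\gamma_q$ and its two cores are simultaneously isotopic into the middle page, relative to their endpoints and in the complement of $Z$.
\end{itemize}
We may assume that the cores start at distinct regular points of $\alpha|_B$, and that they contain no critical points of $\alpha|_{\Sigma^j}$ other than their free ends.

Thicken each core to a thin strip in its page, with the free end on the frontier of the strip. Each strip meets $B$ in a short \emph{base}, on which $\alpha$ is monotone. Let $B'$ be obtained by pushing $B$ across all the strips. We may assume that $\alpha|_{B'}$ is Morse. Note that $B'$ contains both ends of every $\gamma_q$.

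\emph{Step 3: choosing the paths.}
Let $m$ be a local maximum of $\alpha|_{B'}$; minima are treated symmetrically. If $m$ is a local maximum $q$ of some $\alpha|_{\Sigma^j}$, use $\gamma_q$. Otherwise there is a direction at $m$, pointing into some $\Sigma^j$, in which $d\alpha>0$. This is clear if $m$ lies on the frontier of a strip. If $m\in B$, it holds because the gaps are smaller than $\pi$.

Continue in $\Sigma^j$ along a gradient-like field for $\alpha$ which is tangent to $\partial\nu(A)$, avoiding the stable manifolds of the saddles, and stop on meeting $B'$. If the path does not stop, there are three possibilities.
\begin{itemize}
\item[-] It accumulates at a regular point. Then we close it up to end in an ascending loop.
\item[-] It converges to a local maximum $q$. Since $B'$ passes through $q$, we can steer it to meet $B'$ just before $q$.
\item[-] It reaches the base of a strip. Then we divert it to run parallel to the base, in the ascending direction, until it meets $B'$.
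\end{itemize}
We obtain a path with $d\alpha>0$ which ends on $B'$ or in a loop, and which avoids all the bases.

\emph{Step 4: making the paths lie in pages.}
Apply an isotopy supported very close to the strips. Near a strip in $\Sigma^j$, it preserves the smooth surface formed by $\Sigma^j$ and the opposite page, and pulls the strip just across $B$. We choose it to carry $B'$ to $B$. Each path of Step~3 which lies in some $\Sigma^j$ is carried into $\Sigma^j$ or into the opposite page.

The ends of $\gamma_q$ are dragged along the cores, and we may arrange that the interior of $\gamma_q$ remains in its open sector. By $(*)$, a second isotopy, supported in the sectors and away from $Z$ and the images of the strips, moves these arcs into the middle pages.

Let $\psi$ be the composition. The open book $(\psi^{-1}(B),\beta\circ\psi)$ has binding $B'$, and each of our paths lies in one of its pages.
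\end{proof}

\subsection{Local models at the critical points}
\begin{proof}[Proof of Proposition~\ref{prop:position}]
Apply Lemmas~\ref{lem:cut} and~\ref{lem:exits}. Being cut and having exits are both preserved by $C^\infty$-small repositionings, so we may assume that the critical values of $\alpha|_B$ are distinct. Moving their far ends slightly, we may also assume that the exits meet the critical points only where they start.

Let $m$ be a critical point whose exit lies in $\Sigma_\varphi$. Choose $m'$ on the exit, very close to $m$, so that $\alpha(m')$ is a regular value of $\alpha$ on both $\Sigma_\varphi$ and $B$. Then $\beta|_{S_{\alpha(m')}}$ has no critical values in a small interval $I$ around $\varphi$. Let $E\subset S_{\alpha(m')}$ be a small flow box around $m'$ with $\beta(E)=I$.

Push a thin finger of $B$ along the exit from $m$ to $m'$, by an isotopy preserving the surface formed by $\Sigma_\varphi$ and the opposite page. Choose the finger so that $m'$ replaces $m$ as its only critical point. Choose the support to miss $Z$ and the other exits, and to meet $S_{\alpha(m')}$ only in the interior of $E$. The rest of the old exit is then an exit from $m'$.

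Do this at every critical point, with disjoint ranges of $\alpha$. A final small generic perturbation gives Item~(\ref{it:generic}) and the remaining assertions of Item~(\ref{it:box}), by Cerf's description of generic paths of functions \cite{Ce}. The position is still cut and has exits, so Lemma~\ref{lem:trivial} gives Item~(\ref{it:cycles}).
\end{proof}

From now on we assume the conclusions of Proposition~\ref{prop:position}. By Lemma~\ref{lem:connected}, every generic page contains a forest of separatrices.

\section{Cutting and gluing}\label{sec:glue}

Lemma~\ref{lem:push} keeps $A$ braided. In this section we give a condition, to be checked on one slab at a time, which ensures that $B$ becomes braided too.

\subsection{Matched forests}
Let $W\cong S\times[0,1]$ be the slab between two regular levels of $\alpha$ in the exterior of $A$. We assume that $\alpha$ has at most one critical point on $B\cap W$. Let $F\subset S\times\{0\}$ and $F'\subset S\times\{1\}$ be forests whose root intervals, viewed in $\partial S$, are disjoint. Define $R(F,F')\subset\partial W$ to be the union of
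\[
(S\setminus N(F))\times\{0\},\qquad N(F')\times\{1\},
\]
and the vertical strips over the root intervals of $F'$. This is a connected surface with Euler characteristic $\chi(S)$. Each arc of $B\cap W$ enters $W$ through $R(F,F')$ and leaves through its complement.

\begin{definition}
The forests $F$ and $F'$ are \emph{matched} if there is a diffeomorphism $W\cong R(F,F')\times[0,1]$ which is the identity from $R(F,F')$ to $R(F,F')\times\{0\}$, and under which $B\cap W$ is vertical.
\end{definition}

Up to isotopy, the complement of $R(F,F')$ in $\partial W$ is the analogous surface with top and bottom interchanged. Being matched is therefore unaffected by turning the slab upside down.

\begin{lemma}\label{lem:onto}
If $\pi_1(R(F,F')\setminus B)\to\pi_1(W\setminus B)$ is onto, then $F$ and $F'$ are matched.
\end{lemma}

\begin{proof}
The exterior of $B\cap W$ is a handlebody, and it has the same Euler characteristic as $R(F,F')\setminus B$. A surjection between free groups of the same finite rank is an isomorphism. An irreducible compact orientable $3$-manifold whose fundamental group is carried isomorphically by a connected subsurface of its boundary is a product on that subsurface \cite[Theorem 10.2]{He}. The annuli around the arcs of $B$ are collars of boundary components of the subsurface, so we may take them to be vertical and fill them in.
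\end{proof}

We will verify surjectivity in two situations. In both, we project the forests to $S$.

\begin{lemma}\label{lem:vertical}
Suppose that $B\cap W=P\times[0,1]$. Suppose that for each tree $T'$ of $F'$ there is a disc $Q\subset S\setminus P_+$ such that
\begin{enumerate}
\item $Q\setminus F$ is connected;
\item $T'\cap Q$ is a tree, and $Q\cap P_-=T'\cap P_-$;
\item the rest of $T'$ is an arc, possibly empty, which is disjoint from $F$.
\end{enumerate}
Then the map of Lemma~\ref{lem:onto} is onto.
\end{lemma}

\begin{proof}
Identify $\pi_1(W\setminus B)$ with $\pi_1(S\setminus P)$, based in the connected set $X=S\setminus(F\cup P_+)$. The image contains $\pi_1(X)$. By (2) and (3), it also contains every loop which runs in $X$ to some $Q\setminus F$, traverses a loop in $Q\setminus P$, and returns.

Any loop in $S\setminus P$ is a product of paths in $X$ and short arcs crossing edges of $F$. Slide each crossing along its edge toward a point of $P_-$, so that it lies in some $Q$. By (1), the crossing arc can be closed up by a path in $Q\setminus F$. The loop is thus a product of elements of the image.
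\end{proof}

\begin{lemma}\label{lem:birth}
Suppose that $B\cap W$ consists of vertical arcs $P\times[0,1]$ and one arc with a single minimum, contained in $E\times[0,1]$ for a disc $E\subset S\setminus P$. Let $p$ be the negative endpoint of this arc. Suppose that $F'=F_0'\cup e$, where $F$ and $F'_0$ satisfy the hypotheses of Lemma~\ref{lem:vertical} in the complement of $E$, and $e$ is an edge ending at $p$ which meets $E$ in a single arc. Then the map of Lemma~\ref{lem:onto} is onto.
\end{lemma}

\begin{proof}
The new arc is unknotted in $E\times[0,1]$, so $\pi_1(W\setminus B)=\pi_1(S\setminus P)*\langle\mu\rangle$, where $\mu$ is its meridian. The image contains the first factor by the proof of Lemma~\ref{lem:vertical}. The loop in $N(F')$ which runs out along $e$ and around $p$ is a conjugate of $\mu^{\pm1}$ by an element of that factor.
\end{proof}

\subsection{Gluing the slabs}
\begin{proposition}\label{prop:glue}
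Let $(\theta_i;F_i^-,F_i^+)$ be a cyclically ordered family of stations as in Lemma~\ref{lem:push}. Suppose that $F_i^+$ and $F_{i+1}^-$ are matched in the slab between $\theta_i$ and $\theta_{i+1}$, for every $i$. Then $A'$ is the binding of an open book, isotopic to $(A,\alpha)$, in which $B$ is a closed braid.
\end{proposition}

\begin{proof}
We pull $A'$ back to $A$, dragging $B$ along, and show that the resulting link $B^*$ is isotopic in $M\setminus A$ to a closed braid in $(A,\alpha)$. Near each station, use a product structure in which $B$ is vertical.

Consider first a station with a single forest $F$. Choose disjoint arcs $c_p\subset N(F)$ joining the points $p\in P_-$ to the root intervals. Cutting $N(F)$ along these arcs leaves discs which miss $B$. So, up to isotopy in $M\setminus B$, pushing $A$ across $N(F)$ is the same as pushing it across thin neighborhoods of the $c_p$.

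Pulling these fingers back gives $B$ a \emph{detour} at each $p$. The descending segment $\{p\}\times[\theta-\eta,\theta+\eta]$ is replaced by the path which follows $c_p\times\{\theta+\eta\}$ toward $A$, goes the long way around a small meridian of $A$ with $\alpha$ increasing, and returns along $c_p\times\{\theta-\eta\}$. We call $\eta$ the width of the detour.

At an exchange, slide the attaching intervals of $D^\pm$ along the frontier of $N(F_0)$ until they lie on $A$. This prolongs $e^\pm$ to arcs $\bar e^\pm$ which run just inside the frontier and are disjoint away from $T$. Choose the arcs $c_p$, for $p\in F_0\cap P_-$, disjoint from $\bar e^\pm$. These points receive detours centered at $\theta$, which we may take to have width $2\varepsilon$. Each point of $T\cap P_-$ receives two detours of width $\varepsilon/2$, centered at $\theta\pm\varepsilon$, along arcs in $N(T\cup\bar e^\pm)$. The arcs used for $F_0$ and for $T\cup\bar e^\pm$ together form a system of arcs for $F^\pm$.

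Now cut along $S_{\theta_i}$ at each station of the first kind, and along $S_{\theta_i\pm\varepsilon}$ at each exchange. The link $B^*$ meets all these pages only positively. In each resulting slab, some strands are meridian arcs of detours which merely pass through. They lie over distinct points of $A$, so we may move them into a thin collar of the vertical boundary and disregard them.

In a slab between two stations, the remaining tangle is obtained from $B\cap W$ by sliding endpoints along $\partial W$. Each negative endpoint on the top slides along its arc to $\partial S$ and then down to the bottom. Each negative endpoint on the bottom slides along its arc and then up to the top. Undoing these slides is an isotopy of $W$ which carries the bottom face to $R(F_i^+,F_{i+1}^-)$, up to isotopy in $\partial W\setminus B$. Since the forests are matched, the tangle is a braid.

The slab inside an exchange has the same description, with the points of $F_0\cap P_-$ deleted and with the forests $T\cup\bar e^-$ and $T\cup\bar e^+$. These satisfy Lemma~\ref{lem:vertical}, with $Q$ a thin neighborhood of $T$. This tangle is therefore a braid as well.

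The product structures on the slabs glue to a fibration of the exterior of $A$ which has the cutting pages as fibers and is positively transverse to $B^*$. By the uniqueness of product structures \cite{Wa}, it is isotopic to $\alpha$.
\end{proof}

\begin{remark}
At an exchange, $F_0$ is pushed only once. If instead $F^-$ and $F^+$ were pushed at two separate stations, the slab between them might fail to be a product.
\end{remark}

\section{Forests in families}\label{sec:families}

Call two forests on the faces of a slab \emph{adapted} if they satisfy the hypotheses of Lemma~\ref{lem:vertical} or Lemma~\ref{lem:birth}, possibly after turning the slab upside down. Adapted forests with distinct roots are matched.

\begin{proposition}\label{prop:local}
Every $\theta_*\in S^1$ has a neighborhood $U$ with the following property. For any generic levels $\theta_-<\theta_*<\theta_+$ in $U$, there are adapted forests of separatrices $F_\pm\subset S_{\theta_\pm}$. They remain adapted when $\theta_\pm$ are moved slightly. If $\theta_*$ is generic, then the continuations of any forest of separatrices at $\theta_*$ to any two levels in $U$ are adapted.
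\end{proposition}

\begin{proof}
Identify the pages near $S_{\theta_*}$ by a product structure in which $B$ is vertical, except near a critical point of $\alpha|_B$. There are three cases.

\emph{Case 1: $\theta_*$ is regular, and no leaf contains two saddles.}
Every cross persists at nearby levels. No new cross appears, since a saddle created at a birth--death point has a small loop. Thus $G_\theta$ changes only by a small isotopy. Use the same spanning tree on both sides, and let the discs $Q$ be fixed thin neighborhoods of its trees in $S_{\theta_*}$. This also proves the last assertion.

\emph{Case 2: $\theta_*$ is regular, and a leaf $K$ contains two saddles.}
The crosses away from $K$ persist. If $K$ is compact, neither saddle gives a cross nearby, and we argue as in Case~1. Otherwise $K$ has $r$ incoming and $r$ outgoing rays, with $r\in\{1,2,3\}$, and its first Betti number is $3-r$.

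Let $\widehat K$ be the union of $K$ with the discs bounded by its cycles. It is contractible, and these discs contain no elliptic points. After truncating the rays, $\widehat K$ has a disc neighborhood bounded by leaves, $r$ incoming transversals and $r$ outgoing transversals. The total index of the singular points in this disc is $1-r$. At a nearby generic level, a saddle with a loop contributes zero together with the disc it bounds, so there are exactly $r-1$ crosses. The two outgoing rays of a cross have the same level, so they leave through different transversals.

If $r\le2$, then $G_\theta$ is the same abstract graph on both sides. We argue as in Case~1, using $\widehat K$ with its incoming rays removed in place of the edge near $K$, if there is one.

If $r=3$, then $K$ is a tree, and a separatrix runs from one saddle to the other. Let $t_1$ be the end of the other outgoing ray of the upstream saddle, and let $t_2,t_3$ be the ends of the outgoing rays of the downstream saddle. The downstream edge joins $t_2$ to $t_3$ on both sides of $\theta_*$. The upstream edge joins $t_1$ to $t_2$ on one side, and $t_1$ to $t_3$ on the other. No two of the $t_i$ are the same point of $P_-$, since the three rays have the same level. Write $K_0$ for $K$ with its incoming rays removed.
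\begin{itemize}
\item[-] Suppose that at most one $t_i$ lies on $A$. Use both edges, and complete them to a spanning tree by the same further edges on both sides. Let the discs $Q$ be thin neighborhoods of the components of the union of $K_0$ with these further edges. A disc $Q$ contains two trees only if both edges near $K$ end on $A$, and this happens on at most one side. Regard the other side as the top, and apply Lemma~\ref{lem:vertical}.
\item[-] Suppose that $t_2$ and $t_3$ lie on $A$, but $t_1$ does not. Use the upstream edge, completed in the same way on both sides. For the tree containing $t_1$, let $Q$ be a thin neighborhood of its other edges together with the path in $K_0$ from $t_1$ to the downstream saddle. The two forests leave $Q$ along different rays, so Lemma~\ref{lem:vertical} applies.
\item[-] Otherwise $t_1$ and at least one of $t_2,t_3$ lie on $A$. The upstream edge is then a loop of $G_\theta$ or is parallel to the downstream edge. Omit it and argue as in Case~1.
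\end{itemize}

\emph{Case 3: $\theta_*$ is a critical value of $\alpha|_B$.}
Turning the slab over if necessary, assume that the critical point is a minimum. The rectangle $E$ of Proposition~\ref{prop:position} persists at nearby levels. The leaves through saddles outside $E$ have levels outside $I$, so they miss $E$ and persist too.

At $\theta_-$, there are no elliptic points in $E$, and at most one leaf of each level enters $E$. A cross has two incoming rays, so no saddle in $E$ is a cross. Hence any forest of separatrices $F_-$ misses $E$. It continues to a forest $F_0'$ at $\theta_+$ which contains all the negative elliptic points except the new one, $p$.

Since $G_{\theta_+}$ is connected, some edge $e$ joins $p$ to another vertex. Its saddle lies in $E$. At most one incoming ray of this cross starts at the new positive elliptic point, so the other passes through the only point at which a leaf of this level enters $E$. The outgoing rays therefore never enter $E$ from outside, and $e\cap E$ is a single arc. Thus $F_-$ and $F_+=F_0'\cup e$ satisfy Lemma~\ref{lem:birth}.

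In every case the stated properties survive a small change of $\theta_\pm$.
\end{proof}

\section{Exchangeability}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $(A,\alpha)$ and $(B,\beta)$ be open books on a closed, connected, oriented $3$-manifold, and suppose that $A$ is a closed braid in $(B,\beta)$. Then there is an open book $(A',\alpha')$, isotopic to $(A,\alpha)$, which is exchangeable with $(B,\beta)$. The closed braid $A'$ is obtained from $A$ by braid isotopy and finitely many Markov stabilizations.
\end{theorem}

\begin{proof}
Reposition $(B,\beta)$ as in Proposition~\ref{prop:position}. By compactness and the density of generic levels, we can divide $S^1$ at finitely many generic levels into intervals to which Proposition~\ref{prop:local} applies. Each division point then carries two forests of separatrices, one from each adjacent interval. Join them by a sequence of exchanges.

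Replace each division point by a sequence of nearby generic levels, and place one exchange at each of them. If the two forests already agree, use a single station. By Proposition~\ref{prop:local}, the forests $F_i^+$ and $F_{i+1}^-$ at consecutive stations are adapted.

It remains to separate the roots. The value of $\beta$ at a root is the critical value of the saddle on its edge. This value has nonzero derivative in $\theta$, because at the saddle $d\beta$ is a nonzero multiple of $d\alpha$. Each root therefore moves along $A$ with nonzero speed. After a small perturbation of the levels, no two stations share a root, and the adapted forests are matched.

By Lemma~\ref{lem:push}, pushing $A$ at these stations gives a closed braid $A'$, obtained from $A$ by Markov stabilizations. By Proposition~\ref{prop:glue}, it is the binding of an open book isotopic to $(A,\alpha)$ in which $B$ is a closed braid. Undoing the repositioning completes the proof.
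\end{proof}

Any link in $M$ can be isotoped to a closed braid in $(B,\beta)$, by Alexander's theorem and its extension to arbitrary open books \cite{Al,Pa}. Theorem~\ref{thm:intro} follows, and with it Corollary~\ref{cor:s3}.

\begin{remark}
The proof uses stabilizations of both signs and gives no bound on their number.
\end{remark}

\end{document}
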